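# A short proof of the inducibility theorem for random abelian Cayley graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be obtained by deleting a few vertices from a random Cayley graph $F$ of an abelian group of order $N$. Fox, Sauermann and Wei proved that, with high probability, every graph with the most induced copies of $H$ for its order is a balanced iterated blow-up of $F$. We give a short, self-contained proof. Its main tool is that a random induced copy of $H$ in an extremal graph obeys tail bounds like those of a random vertex set. The proof allows a wider range of edge probabilities. It also allows $(1-o(1))\log_4N$ deleted vertices, which is asymptotically best possible.

## 1. Introduction

For vertices $x,y$ of a graph, put $a(x,y)=1$ if they are adjacent and $a(x,y)=0$ otherwise. In particular, $a(x,x)=0$. An *embedding* of one graph in another is an injective map preserving $a$.

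Given a graph $H$, let $I(n)$ be the maximum number of embeddings of $H$ in an $n$-vertex graph, and call the maximizers *extremal*. Each induced copy of $H$ gives $|\operatorname{Aut}H|$ embeddings, so the extremal graphs are exactly those with the most induced copies.

A *blow-up* of $F$ is a graph partitioned into nonempty classes $V_g$, $g\in V(F)$, such that $a(u,v)=a(g,h)$ whenever $u\in V_g$, $v\in V_h$ and $g\ne h$. It is *balanced* if the class sizes differ by at most one. A graph is a *balanced iterated blow-up* of $F$ if it has fewer vertices than $F$, or if it is a balanced blow-up whose classes induce balanced iterated blow-ups.

Let $G$ be an abelian group of order $N$. For each set $\{g,-g\}\subseteq G\setminus\{0\}$, toss an independent coin and include the set in $\Lambda$ with probability $p$. The *random Cayley graph* has vertex set $G$, with $x,y$ adjacent when $x-y\in\Lambda$. Throughout, $N$ is sufficiently large, and asymptotic notation is uniform in $G$, $p$ and $n$.

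**Theorem 1.** *Suppose $\min(p,1-p)\ge N^{-1/4}\ln^3N$. With probability $1-o(1)$, the random Cayley graph $F$ has the following property. Let $H$ be any induced subgraph of $F$ on $k=N-d$ vertices, where*
$$d^2\,4^d\le N/10. \tag{1}$$
*Then, for every $n$, every extremal $n$-vertex graph for $H$ is a balanced iterated blow-up of $F$. Moreover,*
$$\lim_{n\to\infty}\frac{I(n)}{n^k}=\frac{c}{N^{k-1}-1},$$
*where $c=1$ if $G$ has exponent $2$, and $c=2$ otherwise.*

### Previous results

The inducibility problem is due to Pippenger and Golumbic [6]. Fox, Huang and Lee [1] proved that, for almost all graphs $H$, every extremal graph is a balanced iterated blow-up of $H$. Yuster [7] independently treated $n\le2^{\sqrt k}$.

Fox, Sauermann and Wei [2, Theorems 1.3 and 1.4] proved Theorem 1 under the stronger hypotheses
$$\min(p,1-p)\ge10^6N^{-1/5}\ln^{6/5}N,\qquad d\le\tfrac14\ln N.$$
They noted that the bound on $d$ is tight up to a constant factor. Their paper, of about sixty journal pages, contains the only previous proof I know of.

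Recently, Kiem and Wei [3] proved a variant of the deterministic criterion of [2] for $H=F$ and applied it to Paley graphs. They keep the architecture of [1, 2] and sharpen its estimate for embeddings with many vertices in a small set.

### What is new

Two ideas shorten the proof.

1. **Tail bounds from extremality.** If many copies of $H$ avoided a large set, deleting that set would cost too little. If many copies concentrated on a small set, duplicating that set would gain too much. This gives Lemma 4, which holds for every graph $H$.
2. **Rigidity that tolerates errors.** We show directly that approximate partial automorphisms of $F$ are exact. The extremal argument therefore never has to remove errors from an approximate map.

The short Sections 2 and 3 below then replace the five-parameter hierarchy, the super-signatures and the five-case classification of embeddings in [2, Sections 3 and 5–7]. The wider ranges of $p$ and $d$ need no extra argument. Condition (1) holds for $d\le\log_4N-\log_2\ln N-2$, and Section 6 shows that the theorem fails for $d=\lceil\log_4N\rceil+1$.

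Several ideas are borrowed. Inequality (2) is from [6], and duplicating vertices goes back to Zykov symmetrization. Fixing the image of a small distinguishing set is from [1]. The two local modifications in Section 4 and the sampling of distinct differences in Section 5 streamline arguments of [2]. Our notion of robustness is related to the robust asymmetry of [5]. The only result quoted without proof is McDiarmid's inequality.

### The two parts of the proof

Let $F$ be a graph on $N$ vertices, and put
$$L=\sqrt N\ln^2N.$$
Consider a map $f:Z\to V(F)$ with $Z\subseteq V(F)$, not assumed injective. An *error* of $f$ is a pair $(x,y)\in Z^2$ with $a(f(x),f(y))\ne a(x,y)$. Call $f$ a *near-automorphism* if $|Z|\ge N-L$ and, for each $x\in Z$, there are at most $L$ errors $(x,y)$. Call $F$ *robust* if every near-automorphism is the restriction of an automorphism.

A graph is *prime* if it has no proper vertex subset $Y$ with $|Y|\ge2$ such that each vertex outside $Y$ is adjacent to all or none of $Y$.

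**Theorem 2.** *Let $F$ be a robust vertex-transitive graph on $N$ vertices, with $N$ sufficiently large. Let $H$ be a prime induced subgraph on $k=N-d$ vertices, where (1) holds. Then every extremal graph for $H$ is a balanced iterated blow-up of $F$, and*
$$\lim_{n\to\infty}\frac{I(n)}{n^k}=\frac{|\operatorname{Aut}F|}{N^k-N}.$$

**Proposition 3.** *Suppose $\min(p,1-p)\ge N^{-1/4}\ln^3N$. With probability $1-o(1)$, every near-automorphism of the random Cayley graph has the form $x\mapsto\pm x+g$, and every induced subgraph on at least $N-\sqrt N$ vertices is prime.*

The maps $x\mapsto\pm x+g$ form a transitive group of $cN$ automorphisms of the Cayley graph. Hence these two statements imply Theorem 1.

## 2. A random copy in an extremal graph

In this section, $H$ is any graph on $k$ vertices. In an extremal graph on $m\ge1$ vertices, the average vertex lies in the image of $kI(m)/m$ embeddings. Deleting a least used vertex, or duplicating a most used one, gives
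$$I(m)-I(m-1)\le\frac kmI(m)\le I(m+1)-I(m). \tag{2}$$
The first inequality shows that $I(m)/\binom mk$ is nonincreasing for $m\ge k$. Thus $\lim I(n)/n^k$ exists.

Fix $n\ge k$. For $m<n$, (2) gives $I(m+1)\ge(1+k/n)I(m)\ge2^{k/n}I(m)$. For $m\ge n\ge2k$, it gives $I(m)\ge(1-k/n)I(m+1)\ge4^{-k/n}I(m+1)$. Therefore
$$\frac{I(m)}{I(n)}\le
\begin{cases}
2^{k(m-n)/n}&\text{if }m\le n,\\
4^{k(m-n)/n}&\text{if }m\ge n\ge2k.
\end{cases} \tag{3}$$

Let $\Gamma$ be an extremal graph on a set $V$ of $n$ vertices. Let $\theta$ be a uniformly random embedding of $H$ in $\Gamma$, and let $X$ be its image.

Fix $\lambda\ge1$. Call $U\subseteq V$ *large* if $|U|\ge\lambda n/k$, and *small* otherwise. Say that $X$ *misjudges* $U$ if either

- $U$ is large and $X\cap U=\emptyset$, or
- $U$ is small and $|X\cap U|\ge5\lambda$.

**Lemma 4.** *Let $T\subseteq V$.*

*(a) If $|T|\le\lambda$, then for every $U\subseteq V$,*
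$$\Pr(T\subseteq X\text{ and }X\text{ misjudges }U)\le(2k/n)^{|T|}\,2^{-\lambda/2}.$$

*(b) If $|T|\le\lambda-1$, then for every family $(U_v)_{v\in V}$ of subsets of $V$,*
$$\Pr(T\subseteq X\text{ and }X\text{ misjudges }U_v\text{ for some }v\in X)\le3k\,(2k/n)^{|T|}\,2^{-\lambda/2}.$$

*Proof.* Replace each vertex $v$ by $\omega(v)\ge0$ twins. An embedding with image $X$ lifts to $\prod_{v\in X}\omega(v)$ embeddings in the new graph, so
$$\mathbb E\prod_{v\in X}\omega(v)\le\frac{I(m)}{I(n)},\qquad\text{where } m=\sum_{v\in V}\omega(v). \tag{4}$$

Let $\rho$ be the probability in (a), and assume $\rho>0$. Give each vertex of $T$ the weight $r=\lceil n/(2k)\rceil$. This adds at most $\lambda n/(2k)$ vertices. Vertices outside $T\cup U$ get weight $1$.

If $U$ is large, then $\rho>0$ forces $T\cap U=\emptyset$. Give weight $0$ to the vertices of $U$. Then $m\le n-\lambda n/(2k)$, and (3) and (4) give $r^{|T|}\rho\le2^{-\lambda/2}$.

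If $U$ is small, then $\rho>0$ forces $5\lambda\le|U|<\lambda n/k$, so $n>5k$. Give weight $2$ to the vertices of $U\setminus T$. Then $n\le m\le n+3\lambda n/(2k)$. On the event in (a), $X$ contains at least $4\lambda$ vertices of $U\setminus T$. Hence (3) and (4) give $r^{|T|}2^{4\lambda}\rho\le2^{3\lambda}$. This proves (a).

For (b), we may assume $|T|\le k$. Apply (a) to $T\cup\{v\}$ and $U_v$, and sum over $v\in V$. The sum is at most $(|T|+2k)(2k/n)^{|T|}2^{-\lambda/2}$. ∎

## 3. Labelling the extremal graph

In Sections 3 and 4, let $F$ and $H$ be as in Theorem 2. Write $K=V(H)$ and $A=\operatorname{Aut}F$, and note that $d\le\ln N$. For $x,y\in V(F)$, put
$$\Delta(x,y)=\{w\in V(F):a(w,x)\ne a(w,y)\}.$$
Then
$$|\Delta(x,y)|>L\qquad\text{whenever }x\ne y. \tag{5}$$
Otherwise, the map sending $x$ to $y$ and fixing all other vertices would be a non-injective near-automorphism.

Let $\Gamma$ be extremal on a set $V$ of $n\ge N$ vertices. Given a labelling $\pi:V\to V(F)$, call a map $\theta:K\to V$ *aligned* if $\pi\circ\theta=\varphi|_K$ for some $\varphi\in A$.

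**Lemma 5.** *There is a labelling $\pi$ such that, for any distinct $u,v\in V$, at most $I(n)/(N^3n^2)$ non-aligned embeddings have both $u$ and $v$ in their image.*

*Proof.* We use Section 2 with $\lambda=L/20$.

**Step 1: a provisional labelling.** Sample $\lfloor\sqrt N\rfloor$ vertices of $K$ independently and uniformly. By (5), the sample misses a given $\Delta(x,y)$ with $x\ne y$ with probability at most $(1-L/(2N))^{\lfloor\sqrt N\rfloor}<N^{-2}$. So some $S\subseteq K$ of size $s\le\sqrt N$ meets all these sets. By the pigeonhole principle, there is a map $\sigma:S\to V$ with $\Pr(\theta|_S=\sigma)\ge n^{-s}$. It is necessarily injective.

For each $v\in V$, at most one $x\in K$ satisfies $a(x,z)=a(v,\sigma(z))$ for all $z\in S$. Let $\ell(v)$ be this $x$ if it exists, and an arbitrary vertex of $K$ otherwise. For $v\in V$ and $g\in V(F)$, define
$$C(v,g)=\{u\in V:a(v,u)\ne a(g,\ell(u))\}.$$
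These are the vertices that conflict with giving $v$ the label $g$. Put
$$R=\{v\in V:C(v,\ell(v))\text{ is large}\}.$$

We claim that $R$ is small. Suppose it is large. If $\theta$ extends $\sigma$, then $\ell\circ\theta$ is the identity, so $X$ is disjoint from $C(v,\ell(v))$ for every $v\in X$. Thus either $X$ avoids $R$ and misjudges it, or $X$ contains some $v\in R$ and misjudges $C(v,\ell(v))$. Lemma 4 with $T=\sigma(S)$ gives
$$n^{-s}\le(1+3k)(2k/n)^s\,2^{-\lambda/2}.$$
This is false, because $(1+3k)(2k)^s=e^{O(\sqrt N\ln N)}$ whereas $\lambda=\sqrt N\ln^2N/20$. So $R$ is small.

**Step 2: the final labelling.** Put $D(v,g)=C(v,g)\setminus R$, and let $\pi(v)$ be a label $g$ minimizing $|D(v,g)|$.

Let $\theta$ be an embedding whose image $X$ misjudges neither $R$ nor any $D(v,g)$ with $v\in X$ and $g\in V(F)$. We show that $\theta$ is aligned.

Let $Z=\{x\in K:\theta(x)\notin R\}$ and $f=(\ell\circ\theta)|_Z$. Since $R$ is small, $|Z|\ge k-5\lambda\ge N-L/2$. For all $x\in K$ and $g\in V(F)$,
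$$|X\cap D(\theta(x),g)|=|\{y\in Z:a(x,y)\ne a(g,f(y))\}|. \tag{6}$$
If $x\in Z$, then $D(\theta(x),f(x))$ is small by the definition of $R$. By (6), there are then fewer than $5\lambda$ errors $(x,y)$. So $f$ is a near-automorphism, and $f=\varphi|_Z$ for some $\varphi\in A$.

Now take any $x\in K$. The right side of (6) equals $|\varphi(Z)\cap\Delta(\varphi(x),g)|$. This is $0$ for $g=\varphi(x)$. For every other $g$, it exceeds $L/2>5\lambda$, by (5). As $X$ misjudges none of these sets, $D(\theta(x),g)$ is small exactly when $g=\varphi(x)$. Hence $\pi(\theta(x))=\varphi(x)$, and $\theta$ is aligned.

Finally, apply Lemma 4 with $T=\{u,v\}$, using (a) for $R$ and (b) once for each $g$. The probability that $u,v\in X$ and $\theta$ is not aligned is at most
$$(1+3kN)(2k/n)^2\,2^{-\lambda/2}\le N^{-3}n^{-2}.\qquad∎$$

## 4. Proof of Theorem 2

The structural statement holds by definition for $n<N$. Let $n\ge N$, and take $\Gamma$ and $\pi$ as in Section 3. Put $V_g=\pi^{-1}(g)$ and $n_g=|V_g|$. Summing the bound of Lemma 5 over all pairs shows that at most $I(n)/N^3$ embeddings are not aligned.

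If $\varphi,\psi\in A$ agree on $K$, then every $\Delta(\varphi(x),\psi(x))$ avoids $\varphi(K)$, so $\varphi=\psi$ by (5). The number of aligned maps is therefore
$$P=\sum_{\varphi\in A}\ \prod_{g\in\varphi(K)}n_g. \tag{7}$$
By transitivity, each $g$ lies outside $\varphi(K)$ for exactly $d|A|/N$ automorphisms $\varphi$.

**Step 1: any two classes are met by many aligned maps.** Let $E(m)$ be the largest product of $k$ nonnegative integers with sum $m$. It is attained when they differ by at most one. Thus $E$ is nondecreasing, and $E(m+1)=(1+1/\lfloor m/k\rfloor)E(m)$ for $m\ge k$.

Consider a balanced blow-up of $F$ on $n$ vertices. Its class sizes are $r$ or $r+1$, where $r=\lfloor n/N\rfloor\ge1$. Any $k$ of these sizes have a sum $m$ with $m\ge kr$ and $n-m\le d(r+1)$. Their product is
$$E(m)\ge(1+1/r)^{-d(r+1)}E(n)\ge4^{-d}E(n).$$
Counting aligned maps into this blow-up gives $I(n)\ge|A|4^{-d}E(n)$. By (1),
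$$\frac{d^2|A|}{N}E(n)\le\frac{I(n)}{10}. \tag{8}$$

Return to $\Gamma$. Each term of (7) is at most $E(n)$. So the number of aligned maps missing a given class is at most $(d|A|/N)E(n)\le I(n)/10$. Since $P\ge(1-N^{-3})I(n)$, for all $g\ne h$,
$$\text{at least }I(n)/2\text{ aligned maps meet both }V_g\text{ and }V_h. \tag{9}$$
In particular, all classes are nonempty.

**Step 2: $\Gamma$ is a blow-up.** Change the adjacencies between distinct classes to obtain a blow-up $\Gamma^*$ of $F$. Suppose $M$ pairs are changed. Every aligned map is an embedding in $\Gamma^*$. So each embedding lost is non-aligned and contains a changed pair. By Lemma 5, we lose at most $MI(n)/(N^3n^2)$ embeddings.

All pairs in $V_g\times V_h$ lie in equally many aligned maps. By (9), each changed pair therefore lies in at least $I(n)/(2n^2)$ aligned maps, none of which is an embedding in $\Gamma$. A map contains at most $k^2/2$ pairs, so we gain at least $MI(n)/(k^2n^2)$ embeddings. Extremality forces $M=0$.

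Since $H$ is prime, an embedding in any blow-up of $F$ either lies in one class or meets each class at most once. In the second case it projects to an embedding of $H$ in $F$, so it is aligned by robustness. It follows that each $\Gamma[V_g]$ is extremal, and
$$I(n)=P+\sum_gI(n_g). \tag{10}$$
Embeddings inside a class are not aligned, so $I(n_g)\le I(n)/N^3$ for all $g$.

**Step 3: the blow-up is balanced.** Let $V_g$ be a largest class and $V_h$ a smallest, and suppose $\delta=n_g-n_h\ge2$. Replace their sizes by $n_g-1$ and $n_h+1$, and again put extremal graphs inside the classes. We show that the right side of (10) increases.

Write
$$P=n_gn_hQ+n_gQ_g+n_hQ_h+Q_0,$$
where $Q,Q_g,Q_h,Q_0$ involve neither $n_g$ nor $n_h$. The change in $P$ is $(\delta-1)Q-(Q_g-Q_h)$. By (9), $n_gn_hQ\ge I(n)/2$, so
$$(\delta-1)Q\ge\frac14\cdot\frac{\delta I(n)}{n_gn_h}. \tag{11}$$

Counted with one term per automorphism, $Q_g$ and $Q_h$ have equally many terms, at most $d|A|/N$ each. Each term is a product of class sizes over a $(k-1)$-subset of $V(F)\setminus\{g,h\}$. Any such subset can be turned into any other by at most $d$ exchanges of one element.

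An exchange alters one factor by at most $\delta$. The other $k-2$ factors have product at most $E(n)/(n_gn_h)$. Pairing the terms of $Q_g$ with those of $Q_h$ and using (8), we get
$$Q_g-Q_h\le\frac{d|A|}N\cdot\frac{d\,\delta E(n)}{n_gn_h}\le\frac1{10}\cdot\frac{\delta I(n)}{n_gn_h}. \tag{12}$$

It remains to bound the loss inside the classes. By (2), $\partial(m)=I(m)-I(m-1)$ is nondecreasing, and the loss is
$$\begin{aligned}
\partial(n_g)-\partial(n_h+1)
&\le\frac{kI(n_g)}{n_g}-\frac{kI(n_h)}{n_h}
\le\frac k{n_g}\bigl(I(n_g)-I(n_h)\bigr)\\
&\le\frac{k\delta}{n_g}\,\partial(n_g)
\le\frac{k^2\delta I(n_g)}{n_g^2}
\le\frac1N\cdot\frac{\delta I(n)}{n_gn_h}.
\end{aligned} \tag{13}$$
Since $\frac14>\frac1{10}+\frac1N$, inequalities (11)–(13) contradict extremality.

Thus $\Gamma$ is a balanced blow-up whose classes induce extremal graphs. By induction on $n$, it is a balanced iterated blow-up.

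Finally, (10) gives $I(Nm)=|A|m^k+NI(m)$ for all $m\ge1$. Dividing by $m^k$ and letting $m\to\infty$ gives $\lim I(n)/n^k=|A|/(N^k-N)$. ∎

## 5. Proof of Proposition 3

Put $q=\min(p,1-p)$. Write $g\sim h$, and call $g,h$ *equivalent*, if $g=\pm h$. Inequivalent nonzero differences are governed by independent coins. Two such coins disagree with probability $2p(1-p)\ge q$.

We use the following fact twice:
$$\text{if }x\ne y,\text{ then at most }N/2\text{ elements }w\text{ satisfy }w-x\sim w-y. \tag{14}$$
Indeed, the condition says $2w=x+y$. Its solution set is empty or a coset of a subgroup, and it does not contain $x$.

### Two likely properties

**(P1)** *For all distinct $x,y,z$, the set $\Delta(x,y)$ has at least $qN/3$ elements, and $a(\cdot,z)$ takes each of its two values at least $q^2N/3$ times on it.*

By (14), at least $N/2-3$ elements $w\notin\{x,y,z\}$ satisfy $w-x\not\sim w-y$. Each lies in $\Delta(x,y)$ with probability at least $q$. Given that it does, $a(w,z)$ takes each value with probability at least $q$. This is because its coin is either a third, independent coin, or one of the two disagreeing coins, in which case both values are equally likely.

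So the three counts in (P1) have expectations at least $q(N/2-3)$, $q^2(N/2-3)$ and $q^2(N/2-3)$. Changing one coin changes each count by at most $6$.

McDiarmid's inequality [4] states that if a function of $m$ independent variables changes by at most $b$ when one variable changes, then it falls at least $\tau$ below its mean with probability at most $\exp(-2\tau^2/(mb^2))$. Taking $\tau=q^2N/7$, we see that (P1) fails with probability at most $3N^3e^{-\Omega(q^4N)}=o(1)$.

Next put $t=\lceil N^{1/4}\ln^{-3/2}N\rceil$. Call a tuple $(x_i,x_i',y_i,y_i')_{i\le t}\in G^{4t}$ *generic* if there is a set $J\subseteq[t]^2$ with $|J|\ge t^2/20$ such that the $2|J|$ differences
$$x_i-y_j,\qquad x_i'-y_j'\qquad((i,j)\in J)$$
are nonzero and pairwise inequivalent. This notion does not depend on $\Lambda$.

**(P2)** *Every generic tuple has $a(x_i,y_j)\ne a(x_i',y_j')$ for some $i,j$.*

Since $qt\ge\ln^{3/2}N$, (P2) fails with probability at most $N^{4t}(1-q)^{t^2/20}=o(1)$.

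From now on, fix a Cayley graph satisfying (P1) and (P2).

### Primeness

Let $K\subseteq G$ with $|K|\ge N-\sqrt N$, and suppose $Y$ witnesses that $F[K]$ is not prime. Take distinct $x,y\in Y$ and $z\in K\setminus Y$. Then $\Delta(x,y)\cap K\subseteq Y$. Since $q^2N/3>\sqrt N$, (P1) shows that $Y$ contains both a neighbour and a non-neighbour of $z$. This is a contradiction.

### Near-automorphisms

Let $f:Z\to G$ be a near-automorphism. If $f(x)=f(y)$ with $x\ne y$, then for every $w\in Z\cap\Delta(x,y)$, one of $(x,w)$ and $(y,w)$ is an error. This gives $|\Delta(x,y)|\le3L$, contrary to (P1). So $f$ is injective.

Call $x,y\in Z$ a *twisted* pair if $f(x)-f(y)\not\sim x-y$. Both differences are then nonzero. Let $B$ be the set of $x\in Z$ that are twisted with at least $N/10$ elements of $Z$.

**Step 1: $|B|\le N^{3/4}$.** Suppose not. Choose $x_1,\dots,x_t\in B$ and $y_1,\dots,y_t\in Z$ independently and uniformly. Put $x_i'=f(x_i)$ and $y_j'=f(y_j)$, and let $J$ be the set of $(i,j)$ for which $x_i,y_j$ are twisted. Since $\mathbb E|J|\ge t^2/10$ and $|J|\le t^2$, we have $|J|\ge t^2/20$ with probability at least $1/20$.

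Say that distinct index pairs $(i,j)$ and $(i',j')$ *collide* if one of $x_i-y_j$, $x_i'-y_j'$ is equivalent to one of the two corresponding differences for $(i',j')$. If $j\ne j'$, reveal $y_j$ last. As $f$ is injective, at most $8$ values of $y_j$ cause a collision. If $j=j'$, the same holds with $x_i$ revealed last.

Hence the probability that there is a collision, or that some $(x_i,y_j)$ is an error, is at most
$$\frac{8t^4}{|Z|}+\frac{8t^3}{|B|}+\frac{t^2L}{|Z|}=o(1).$$
Some outcome is therefore a generic tuple violating (P2), a contradiction.

**Step 2: $f$ mostly agrees with one map $x\mapsto\pm x+g$.** Pick $x_0\in Z\setminus B$, and put
$$\varphi_\pm(y)=f(x_0)\pm(y-x_0),\qquad Z_\pm=\{y\in Z:f(y)=\varphi_\pm(y)\}.$$
The set $Z_+\cup Z_-$ consists of the elements not twisted with $x_0$, so it has size at least $0.9N-L$.

Every $y\in Z_+\setminus Z_-$ is twisted with every $z\in Z_-\setminus Z_+$. Indeed, $f(y)-f(z)=y-z$ would put $z$ in $Z_+$, and $f(y)-f(z)=z-y$ would put $y$ in $Z_-$. If both set differences had size at least $N/10$, they would lie in $B$, contrary to Step 1. So $f$ agrees with some $\varphi\in\{\varphi_+,\varphi_-\}$ on a set $Z_0$ of size at least $0.8N-L$.

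**Step 3: $f=\varphi|_Z$.** Suppose $f(x)\ne\varphi(x)$. For $y\in Z_0$,
$$f(y)-f(x)=\varphi(y)-f(x),\qquad y-x\sim\varphi(y)-\varphi(x).$$
By (14), $x$ is twisted with at least $|Z_0|-N/2\ge N/10$ elements, so $x\in B$. Thus $f=\varphi$ on $Z\setminus B$.

For the same $x$, the pair $(x,y)$ is now an error whenever $y\in Z\setminus B$ and $\varphi(y)\in\Delta(f(x),\varphi(x))$. By (P1), there are at least $qN/3-L-N^{3/4}>L$ such $y$. This contradiction shows that $f=\varphi|_Z$, and completes the proofs of Proposition 3 and Theorem 1. ∎

## 6. The number of deleted vertices is asymptotically optimal

**Proposition 6.** *Let $F$ satisfy the conclusion of Proposition 3. Let $H$ be obtained by deleting $d$ vertices, where $\log_4N+1\le d\le\sqrt N$, and put $k=N-d$. Then no balanced blow-up of $F$ on $2k$ vertices is extremal for $H$.*

*Proof.* Such a blow-up has $2d$ classes of size one, indexed by a set $W$, and all its other classes have size two. Since $H$ is prime and $F$ is robust, every embedding is aligned, as in Section 4.

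We have $W\not\subseteq\varphi(K)$ for at most $2d\cdot d|A|/N\le4d^2$ automorphisms $\varphi$. Each of these contributes at most $2^{k-d}$ to (7), and each of the others contributes $2^{k-2d}$. The number of embeddings is thus at most
$$2^k\bigl(2N4^{-d}+4d^22^{-d}\bigr)\le2^k\bigl(\tfrac12+o(1)\bigr).$$
Duplicating every vertex of $H$ gives a graph on $2k$ vertices with at least $2^k$ embeddings. ∎

## References

1. J. Fox, H. Huang and C. Lee, *A solution to the inducibility problem for almost all graphs*, manuscript, as described in [2].
2. J. Fox, L. Sauermann and F. Wei, *On the inducibility problem for random Cayley graphs of abelian groups with a few deleted vertices*, Random Structures & Algorithms 59 (2021), 554–615; arXiv:1904.07682.
3. A. Kiem and F. Wei, *Explicit fractalizers: prime-order Paley graphs and other Cayley graphs*, arXiv:2609.33526 (2026).
4. C. McDiarmid, *On the method of bounded differences*, in Surveys in Combinatorics 1989, Cambridge University Press, 148–188.
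5. R. O'Donnell, J. Wright, C. Wu and Y. Zhou, *Hardness of robust graph isomorphism, Lasserre gaps, and asymmetry of random graphs*, arXiv:1401.2436 (2014).
6. N. Pippenger and M. C. Golumbic, *The inducibility of graphs*, J. Combin. Theory Ser. B 19 (1975), 189–203.
7. R. Yuster, *On the exact maximum induced density of almost all graphs and their inducibility*, J. Combin. Theory Ser. B 136 (2019), 81–109; arXiv:1801.01047.
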